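\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}

\title{Geometric lattices as cores of upho lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopkins proved that the members of a uniform sequence of supersolvable geometric lattices, equipped with certain compatible maps, are cores of upper homogeneous (``upho'') lattices. We show that the compatible maps are not needed, and that supersolvability is necessary: every geometric core is supersolvable. We then drop the sequence altogether and characterize the cores in a class that contains all geometric lattices and all face lattices of polytopes. For upho lattices that come from monoids, the characterization is a finite test. Finally, we construct a geometric lattice which is a core, but not the core of any upho lattice that comes from a monoid.
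\end{abstract}

\maketitle

\section{Introduction}

A poset is \dfn{upper homogeneous}, or \dfn{upho}, when each of its principal order filters is a copy of the poset itself. The notion is due to Stanley~\cite{Sta24}. Throughout, upho posets are $\mathbb{N}$-graded with finitely many elements of each rank. In an upho lattice, the interval from the minimum to the join of the atoms is called the \dfn{core}. Hopkins showed that the core determines the rank generating function~\cite{Hop22}, and he began the study of the following question in~\cite{Hop25}.

\begin{question}
Which finite graded lattices occur as cores?
\end{question}

The main theorem of~\cite{Hop25} concerns geometric lattices. Following Dowling~\cite{Dow73}, an infinite sequence $L_0,L_1,\ldots$ is \dfn{uniform} if $L_n$ has rank $n$ and $[s,\one]\cong L_{n-1}$ for every atom $s\in L_n$. Hopkins proves that the terms of a uniform sequence of geometric lattices are cores under two hypotheses. The first is that they are supersolvable. The second is that the isomorphisms $[s,\one]\to L_{n-1}$ can be chosen to commute with embeddings of each term below a modular coatom of the next. His examples are the Boolean, subspace and Dowling lattices. We remove the second hypothesis and show that the first is necessary.

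\begin{thm}\label{thm:A}
Let $L_0,L_1,\ldots$ be a uniform sequence of geometric lattices. Then all of $L_1,L_2,\ldots$ are cores if and only if all of them are supersolvable.
\end{thm}

The necessity has nothing to do with sequences.

\begin{thm}\label{thm:B}
Every geometric lattice that is a core is supersolvable. Moreover, the rank generating functions of upho lattices with semimodular core are exactly the series
\[ \frac{1}{(1-a_1x)(1-a_2x)\cdots(1-a_nx)}, \]
where $n\geq 1$, the $a_i$ are positive integers, and $a_1=1$.
\end{thm}

Hopkins suggested that a bond lattice might be a core exactly when it is supersolvable, that is, when the graph is chordal~\cite[\S5.1.2]{Hop25}. Theorem~\ref{thm:B} proves one direction. The other direction is false (Proposition~\ref{prop:sun}), so a characterization of geometric cores needs a finer condition.

A \dfn{coherent system} on a finite graded lattice $L$ is a family of isomorphisms $\phi_x\colon[x,\one]\to[\zero,h_x]$, one for each $x\in L$, from upper intervals onto lower intervals, such that
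\begin{equation}\label{eq:coh}
\phi_y=\phi_{\phi_x(y)}\circ\phi_x \quad\text{on $[y,\one]$, whenever $x\leq y$.}
\end{equation}
Such a system is a partially defined multiplication on $L$. Allowing the multiplication to have a group of units gives the notion of a \emph{germ} over $L$ (Section~\ref{sec:germs}). Call $L$ \dfn{spanned} if $\one$ is the join of the atoms, and \dfn{fully spanned} if all of its upper intervals are spanned. Geometric lattices, spanned semimodular lattices, and face lattices of polytopes are fully spanned. An upho lattice is \emph{colorable} if it is the divisibility order of a left cancellative monoid.

\begin{thm}\label{thm:C}
Let $L$ be a fully spanned finite graded lattice.
\begin{enumerate}
\item[(a)] $L$ is a core if and only if there is a germ over $L$.
\item[(b)] $L$ is the core of a colorable upho lattice if and only if it has a coherent system.
\end{enumerate}
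The ``if'' directions hold for every spanned $L$.
\end{thm}

Neither uniformity nor an infinite sequence is involved here, and (b) is a finite test. It shows that the following are cores:
\begin{itemize}
\item every geometric lattice whose modular coatoms have meet $\zero$, which includes all of Hopkins's geometric examples listed above and all finite projective planes;
\item the bond lattice of the comparability graph of any rooted tree;
\item the face lattice of any simple polytope that has a simplex as a facet.
\end{itemize}
No other simple polytope has a face lattice that is a core. In particular the face lattice of the square is a core, a case left open in~\cite[\S5.1.1]{Hop25}.

Our last result says that the units in part (a) cannot be avoided.

\begin{thm}\label{thm:D}
There is a geometric lattice of rank three which is a core, but is not the core of any colorable upho lattice.
\end{thm}

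Hopkins and Lewis asked whether every upho lattice is colorable~\cite[Question~5.1]{HL26}. Matsuoka found an upho \emph{poset} that is not colorable, and conjectured that there is no such lattice~\cite[Conjecture~4.6]{Mat26}. Theorem~\ref{thm:D} answers the question negatively and disproves the conjecture.

Several of our tools come from earlier work. The link between upho posets and monoids is developed in~\cite{GGSS22,FPZ24,Hop25,HL26}. Equation~\eqref{eq:coh} is a finite form of the compatibility condition of Hopkins and Lewis, who conjecture a closely related test in terms of ``pre-upho colorings''~\cite[\S5]{HL26}. It is also akin to the defining identity of Rump's $L$-algebras~\cite{Rum08}. Germs belong to Garside theory. The ``if'' half of Theorem~\ref{thm:C} is a variant of the recognition theorems of Dehornoy, Digne and Michel~\cite{DDM13}, and our self-contained proof adapts the head function method of~\cite{Mic99}. The proof of Theorem~\ref{thm:B} is in the spirit of Kahn and Kung's work on universal models~\cite{KK82}. The proof of Theorem~\ref{thm:A} uses Hopkins's theorem in one of its two cases.

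Two questions remain open. First, a germ may be infinite, so Theorem~\ref{thm:C}(a) is not an algorithm. It does reduce to the finite test (b) when $L$ has no nontrivial automorphisms, since every upho lattice with such a core is colorable~\cite[\S3]{HL26}.

\begin{question}
Does every geometric core have a finite germ?
\end{question}

Second, our proof of Theorem~\ref{thm:A} needs the sequence to be infinite, and we know no such sequences of supersolvable lattices beyond those of Hopkins. We can answer the finite version below only in rank at most three (Proposition~\ref{prop:rank3}), and when the modular coatoms have meet $\zero$.

\begin{question}
Is a supersolvable geometric lattice a core whenever its upper intervals of equal rank are isomorphic?
\end{question}

Section~\ref{sec:prelim} collects background. Theorem~\ref{thm:C} and its examples are in Section~\ref{sec:germs}. Section~\ref{sec:unif} proves the ``if'' half of Theorem~\ref{thm:A}. Section~\ref{sec:obs} proves Theorem~\ref{thm:B}, and with it the other half. Section~\ref{sec:noncol} proves Theorem~\ref{thm:D}.

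\section{Preliminaries}\label{sec:prelim}

Our poset terminology is that of~\cite[Ch.~3]{EC1}. We write $\rho$ for rank, and candidates for cores have rank at least one.

\subsection{Upho lattices}

If $\cL$ is an upho lattice with core $L$, then by~\cite{Hop22},
\begin{equation}\label{eq:rgf}
\sum_{p\in\cL}x^{\rho(p)}=\chi^*(L;x)^{-1},\qquad\text{where}\quad \chi^*(L;x)=\sum_{p\in L}\mu(\zero,p)\,x^{\rho(p)}.
\end{equation}
We call $\cL$ \dfn{colorable} if it is isomorphic to the left divisibility order of a left cancellative monoid with finitely many generators and length-preserving relations. This is equivalent to the definition by edge colorings~\cite{FPZ24,HL26}, and to being ``multiplicable'' in the sense of~\cite{Mat26}.

\subsection{Geometric lattices}

Let $K$ be a geometric lattice, meaning a finite semimodular lattice in which every element is a join of atoms. We also call atoms \dfn{points} and elements of rank two \dfn{lines}. A line \dfn{meets} $y$ if one of its points lies below $y$. An element $x$ is \dfn{modular} if $\rho(x)+\rho(y)=\rho(x\vee y)+\rho(x\wedge y)$ for all $y$. The lattice is \dfn{supersolvable} if it has a maximal chain of modular elements. We use three standard facts.
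\begin{enumerate}
\item[(M1)] An element is modular if and only if no two of its complements are comparable~\cite[Theorem~1]{Sta71}.
\item[(M2)] A meet of modular elements is modular. If $x$ is modular, then so is every modular element of $[\zero,x]$~\cite[Proposition~4.10]{Sta07}.
\item[(M3)] If $x_0\lessdot\cdots\lessdot x_n$ is a maximal chain of modular elements, and $a_i$ points lie below $x_i$ but not below $x_{i-1}$, then $\chi^*(K;x)=\prod_i(1-a_ix)$~\cite[Theorem~4.1]{Sta72}.
\end{enumerate}
By definition, a coatom $H$ is modular exactly when $\rho(y\wedge H)\geq\rho(y)-1$ for all $y$. This gives the following lemma at once.

\begin{lemma}\label{lem:coatom}
Let $H$ be a modular coatom of $K$. Then every line meets $H$, and:
\begin{enumerate}
\item[(a)] for each atom $s\leq H$, the element $H$ is a modular coatom of $[s,\one]$;
\item[(b)] for each $y\not\leq H$, the element $y\wedge H$ is a modular coatom of $[\zero,y]$.
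\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:proj}
Let $H$ be a coatom of $K$ and let $s\not\leq H$ be an atom. If every line through $s$ meets $H$, then $z\mapsto z\vee s$ and $y\mapsto y\wedge H$ are inverse isomorphisms between $[\zero,H]$ and $[s,\one]$.
\end{lemma}

\begin{proof}
For $z\leq H$ we have $z\leq(z\vee s)\wedge H<z\vee s$. Since $z\vee s$ covers $z$, this gives $(z\vee s)\wedge H=z$. Each $y>s$ is a join of lines through $s$, and each such line is the join of $s$ and a point below $y\wedge H$. Hence $y=(y\wedge H)\vee s$.
\end{proof}

\section{Upho lattices from germs}\label{sec:germs}

\subsection{Germs}

Let $L$ be a finite graded lattice. A \dfn{germ} over $L$ is a set $\cG$ with a partially defined product and a surjection $\cG\to L$, written $a\mapsto\bar a$, such that:
\begin{enumerate}
\item[(G1)] there is a two-sided identity $1$, and $(ab)c$ is defined if and only if $a(bc)$ is, in which case they are equal;
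\item[(G2)] $ab=ac$ implies $b=c$;
\item[(G3)] $\bar a\leq\bar b$ if and only if $b=ac$ for some $c$.
\end{enumerate}

Fix $a\in\cG$. If $ad$ is defined and $\bar c\leq\bar d$, then $ac$ is defined and $\overline{ac}\leq\overline{ad}$, by (G1) and (G3). Conversely, $\overline{ac}\leq\overline{ad}$ implies $\bar c\leq \bar d$, by (G2). So $\bar c\mapsto\overline{ac}$ is an isomorphism from an order ideal of $L$ onto $[\bar a,\one]$. This ideal has a maximum, which we call $h_a$. Thus
\begin{equation}\label{eq:dom}
ac\text{ is defined}\iff\bar c\leq h_a,\qquad\text{and then}\quad\rho(\overline{ac})=\rho(\bar a)+\rho(\bar c).
\end{equation}
It follows that the elements lying over $\zero$ form a group $\Gamma$, the group of \dfn{units}. Products of any element with a unit, on either side, are defined, and $\bar a=\bar b$ if and only if $b\in a\Gamma$.

A germ with trivial $\Gamma$ is the same thing as a coherent system. Indeed, in this case $\cG=L$, and the two structures determine each other by $xz=\phi_x^{-1}(z)$. Under this correspondence (G1) becomes~\eqref{eq:coh}.

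\subsection{From a germ to an upho lattice}

Let $\cG$ be a germ over $L$. Let $U$ be the monoid generated by symbols $[a]$ for $a\in\cG$, subject to $[1]=1$ and to $[a][b]=[ab]$ whenever $ab$ is defined. By~\eqref{eq:dom}, there is an additive length function on $U$ that gives $[a]$ length $\rho(\bar a)$.

\begin{lemma}\label{lem:key}
If $[a]u=[b]v$ in $U$, then there are $c,d\in\cG$ and $w\in U$ such that $ac=bd$ in $\cG$, $u=[c]w$, and $v=[d]w$.
\end{lemma}

\begin{proof}
Let $X$ be the quotient of $\cG\times U$ by the relations $(eg,u)\sim(e,[g]u)$ for $g\in\Gamma$. For $a\in\cG$ define
\[ a*(e,u)=(ac,[f]u),\qquad\text{where $e=cf$ and $\bar c=\bar e\wedge h_a$.}\]
The factor $c$ is unique up to a unit, so this is a well-defined operator on $X$. The operator of $1$ is the identity.

We claim that $a*(a'*\xi)=(aa')*\xi$ whenever $aa'$ is defined. Let $\xi=(e,u)$, and write $e=cf$ with $\bar c=\bar e\wedge h_{a'}$, so that $a'*\xi=(a'c,[f]u)$. By (G1) we have $h_{aa'}\leq h_{a'}$. So we can write $c=c_1f_1$ with $\bar c_1=\bar e\wedge h_{aa'}=\bar c\wedge h_{aa'}$. The elements of $L$ between $\bar a'$ and $\overline{a'c}$ are the $\overline{a'k}$ with $\bar k\leq\bar c$. By (G1), such an element is below $h_a$ exactly when $\bar k\leq h_{aa'}$. Since $\bar a'\leq h_a$, we get $\overline{a'c}\wedge h_a=\overline{a'c_1}$. Both sides of the claim therefore equal $(aa'c_1,[f_1f]u)$.

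Hence $U$ acts on $X$. The map $(e,u)\mapsto[e]u$ carries this action to left multiplication in $U$. So $u*(1,1)=(e,u')$ for some $e,u'$ with $u=[e]u'$. Applying $a$ gives $([a]u)*(1,1)=(ac,w)$ with $u=[c]w$. In the same way, $([b]v)*(1,1)=(bd,w')$ with $v=[d]w'$. The two pairs are equivalent, so $bd=acg$ and $w=[g]w'$ for a unit $g$. Replace $c$ by $cg$ and $w$ by $w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $L$ is spanned and that $\cG$ is a germ over $L$. Lemma~\ref{lem:key} with $a=b$, together with (G2), shows that $U$ is left cancellative. Let $\cL$ be the set of principal right ideals $uU$, ordered by reverse inclusion. Left multiplication by $u$ is an isomorphism from $\cL$ onto the filter above $uU$.

Elements of length zero are invertible. Every other element has a left divisor $[a]$ with $\bar a$ an atom, and $[a]U$ depends only on $\bar a$. So $\cL$ is graded by length, and each element has finitely many upper covers. Thus $\cL$ is an upho poset.

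Next consider the order-preserving map $L\to\cL$ given by $\bar a\mapsto[a]U$. If $[a]u=[b]$, then Lemma~\ref{lem:key} gives $ac=bd$ with $d$ a unit, so $\bar a\leq\bar b$. The map is therefore an order embedding.

Its image is an order ideal. To see this, we show that $uv=[b]$ implies $u=[e]$ for some $e$ with $\bar e\leq\bar b$, by induction on the number of generators in $u$. If $u=[a]u'$, then $b=ac$ for some $c$, and cancelling gives $u'v=[c]$. By induction $u'=[e']$ with $\bar e'\leq\bar c$. Then $ae'$ is defined and $u=[ae']$.

Lemma~\ref{lem:key} also shows that $[a]U\cap[b]U=[bd]U$, where $\overline{bd}=\bar a\vee\bar b$. By cancellation,
\[ [a]U\cap[b]vU=[b]\bigl([d]U\cap vU\bigr).\]
By induction on the number of generators in $v$, every intersection $[a]U\cap vU$ is principal. If $[a]U\cap vU=[a]v'U$, then $[a]uU\cap vU=[a](uU\cap v'U)$. A second induction, on $u$, now shows that all joins exist in $\cL$. Since $\cL$ has a minimum and finite intervals, it is a lattice. It contains $L$ as a lower interval and $L$ is spanned, so its core is $L$. If $\Gamma$ is trivial, then $\cL$ is the divisibility order of $U$, which is generated by finitely many elements of length one. In that case $\cL$ is colorable.

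Conversely, let $\cL$ be an upho lattice whose core $L$ is fully spanned. Let $\mathcal{M}$ be the monoid of all isomorphisms from $\cL$ onto its principal filters. If $\cL$ is colorable, let $\mathcal{M}$ consist instead of the left multiplications of its monoid. Put $\bar f=f(\zero)$ and $\cG=\{f\in\mathcal{M}:\bar f\in L\}$. Declare a product in $\cG$ to be defined when the composite lies in $\cG$.

Suppose $f,k\in\mathcal{M}$ and $fk\in\cG$. Then $f\in\cG$, because $\bar f\leq\overline{fk}$. The maximum $\one$ of $L$ is a join of elements covering $\bar f$, so $f^{-1}(\one)$ is a join of atoms and lies in $L$. As $\bar k\leq f^{-1}(\one)$, we also have $k\in\cG$. So $\cG$ is closed under taking left and right factors, and (G1)--(G3) follow from the same properties of $\mathcal{M}$. In the colorable case $f\mapsto\bar f$ is a bijection, so we obtain a coherent system.
\end{proof}

The existence of the elements $h_a$ gives the following sharpening of \cite[Lemma~5.11]{Hop25} for fully spanned lattices.

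\begin{cor}\label{cor:lower}
In a fully spanned core, every upper interval is isomorphic to a lower interval.
\end{cor}

\subsection{Examples of coherent systems}

\subsubsection{Elimination bases}

Let $L$ be a geometric lattice of rank $n$, and let $b_1,\ldots,b_n$ be atoms with join $\one$. Put $x_i=b_1\vee\cdots\vee b_i$ and $H_i=\bigvee_{j\neq i}b_j$. The \dfn{pivot} of an atom $s$ is the least $i$ with $s\leq x_i$. For this $i$ we have $s\not\leq H_i$, because $H_i\wedge x_i=x_{i-1}$. We call $b_1,\ldots,b_n$ an \dfn{elimination basis} if, for each $i$, every line through an atom with pivot $i$ meets $H_i$.

\begin{thm}\label{thm:elim}
A geometric lattice with an elimination basis is the core of a colorable upho lattice.
\end{thm}

\begin{proof}
Let $P(y)$ be the set of pivots of atoms below $y$. Put $h_y=\bigwedge_{i\in P(y)}H_i$, and $\phi_y(z)=z\wedge h_y$ for $z\geq y$. If $s$ is an atom with pivot $i$, then $\phi_s$ is an isomorphism onto $[\zero,H_i]$ by Lemma~\ref{lem:proj}.

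For $y\geq s$ we claim that $P(y)=\{i\}\cup P(y\wedge H_i)$. One inclusion is clear. For the other, let $t\leq y$ be an atom with pivot $j\neq i$. If $j<i$, then $t\leq H_i$. If $j>i$, take a point $t'\leq H_i$ on the line $s\vee t$. Since $s\leq x_{j-1}$ and $s\vee t'=s\vee t$, the pivot of $t'$ is also $j$. This proves the claim.

The claim gives $\phi_y=\phi_{\phi_s(y)}\circ\phi_s$ on $[y,\one]$. By induction on $\rho(y)$, each $\phi_y$ is an isomorphism onto $[\zero,h_y]$. Finally, we prove~\eqref{eq:coh} by induction on $\rho(x)$. Choose an atom $s\leq x$, and put $x'=\phi_s(x)$ and $y'=\phi_s(y)$. Then
\[\phi_y=\phi_{y'}\phi_s=\phi_{\phi_{x'}(y')}\phi_{x'}\phi_s=\phi_{\phi_x(y)}\phi_x.\qedhere\]
\end{proof}

A geometric lattice whose modular coatoms have meet $\zero$ is called \dfn{modularly complemented}~\cite{KK86}. Dowling lattices and modular geometric lattices are examples.

\begin{cor}\label{cor:modcomp}
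Every modularly complemented geometric lattice is a core.
\end{cor}

\begin{proof}
Taking the meet with a modular coatom lowers rank by at most one. So we can choose $n$ modular coatoms $H_1,\ldots,H_n$ with meet $\zero$, and $b_i=\bigwedge_{j\neq i}H_j$ is an atom not below $H_i$. The $b_i$ are independent and $H_i=\bigvee_{j\neq i}b_j$. Every line meets every $H_i$, so they form an elimination basis.
\end{proof}

\begin{example}
Take the comparability graph of a rooted tree. Number its vertices $0,\ldots,n$ so that ancestors come first, and let $b_i$ be the edge $\{0,i\}$. In the bond lattice, $H_i$ consists of the edges that avoid $i$, and an edge $\{j,i\}$ with $j<i$ has pivot $i$. If $\{k,i\}$ is another edge, then $k$ is comparable to the ancestor $j$ of $i$. So the line through these two edges contains $\{j,k\}\leq H_i$. Hence the $b_i$ form an elimination basis, and the bond lattice is a core.
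\end{example}

\begin{example}\label{ex:bouquet}
Given positive integers $a_2,\ldots,a_n$, consider the lattice of flats of the vectors $e_1$ and $e_i+ce_1$ in $\mathbb{Q}^n$, for $2\leq i\leq n$ and $0\leq c<a_i$. Every line through $e_1$ contains some $e_i$ with $i\geq2$. For $i\geq 2$, any two points outside $H_i$ span a line through $e_1$. So $e_1,\ldots,e_n$ is an elimination basis. Over a large prime field $\mathbb{F}_p$, the corresponding hyperplane arrangement has $(p-1)\prod_{i\geq2}(p-a_i)$ points in its complement. Thus this core has $\chi^*=(1-x)\prod_{i\geq2}(1-a_ix)$.
\end{example}

\subsubsection{Rank three}

Geometric lattices of rank at most two are covered by Corollary~\ref{cor:modcomp}.

\begin{prop}\label{prop:rank3}
Let $L$ be a supersolvable geometric lattice of rank three in which all points lie on the same number of lines. Then $L$ is a core.
\end{prop}

\begin{proof}
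Let $A$ be a modular line and $o$ a point on it. By Lemma~\ref{lem:proj} and the hypothesis, $[s,\one]\cong[\zero,A]$ for every point $s$. Choose such isomorphisms $\phi_s$, with $\phi_s(A)=o$ whenever $s\leq A$. Put $\phi_m(\one)=o$ for each line $m$. The only nontrivial case of~\eqref{eq:coh} reads $\phi_m(\one)=\phi_{\phi_s(m)}(A)$ for $s\lessdot m$, and both sides equal $o$.
\end{proof}

\subsubsection{Simple polytopes}

In a simple polytope, a nonempty face $x$ of codimension $j$ lies in exactly $j$ facets, and $[x,\one]$ is Boolean of rank $j$.

\begin{thm}
The face lattice of a simple polytope of dimension $d\geq2$ is a core if and only if some facet is a simplex.
\end{thm}

\begin{proof}
Necessity is Corollary~\ref{cor:lower}, applied to the interval above a vertex.

Now let the facet $T_0$ be a simplex, and let $T_1,\ldots,T_d$ be the adjacent facets. Order all the facets linearly, beginning with $T_0,T_1,\ldots,T_d$. For $0\leq j\leq d$, put $f_j=T_0\cap\cdots\cap T_{d-j}$. The interval $[\zero,f_j]$ is Boolean of rank $j$. Its coatoms are the faces $f_j\cap T_i$ with $d-j<i\leq d$, and we order them by $i$. For a nonempty face $x$ of codimension $j$, let $\phi_x\colon[x,\one]\to[\zero,f_j]$ be the isomorphism that preserves the order of the coatoms. Let $\phi_{\zero}$ be the identity.

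To check~\eqref{eq:coh}, let $\zero<x<y$ have codimensions $j>k$, and put $y'=\phi_x(y)$. This is a nonempty face of $f_j$, of codimension $j'=d+1-j+k$ in the polytope. In our order, the facets containing $y'$ are $T_0,\ldots,T_{d-j}$, followed by the $k$ facets $T_i$ that cut out the coatoms of $[y',f_j]$. So $\phi_{y'}$ sends $f_j$ to the meet of the first $d-j+1$ coatoms of $[\zero,f_{j'}]$, which is $f_k$. It also carries the coatoms of $[y',f_j]$, in order, to those of $[\zero,f_k]$. Hence $\phi_{y'}\circ\phi_x$ has the property that defines $\phi_y$.
\end{proof}

\section{Upho lattices from uniform sequences}\label{sec:unif}

We first recall Hopkins's theorem, phrased in terms of the union of the sequence.

\begin{thm}[{\cite[Theorem~3.16]{Hop25}}]\label{thm:hop}
Let $\mathcal{K}$ be a lattice that is the union of the intervals $[\zero,x_n]$ along a chain $\zero=x_0\lessdot x_1\lessdot\cdots$. Suppose that these intervals form a uniform sequence of geometric lattices, and that each $x_{n-1}$ is modular in $[\zero,x_n]$. Suppose also that for each atom $s$ there is an isomorphism $\theta_s$ from the filter above $s$ onto $\mathcal{K}$, with $\theta_s(x_n)=x_{n-1}$ whenever $s\leq x_n$. Then $[\zero,x_n]$ is a core for every $n\geq1$.
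\end{thm}

For the rest of this section, $L_0,L_1,\ldots$ is a uniform sequence of geometric lattices, each of them supersolvable, with no further data. The difficulty is that an isomorphism $[s,\one]\to L_{N-1}$ need not respect a chosen chain of modular elements. We show that either Corollary~\ref{cor:modcomp} applies, or there is a chain that all isomorphisms respect.

\subsection{The meet of the modular coatoms}

Write $Z(K)$ for the meet of the modular coatoms of a geometric lattice $K$. Let $K\cong L_N$ with $N\geq2$, and let $H$ be a modular coatom. Lemma~\ref{lem:proj} gives $[\zero,H]\cong L_{N-1}$, and Lemma~\ref{lem:coatom} gives
\begin{equation}\label{eq:Z}
Z([\zero,H])\leq Z(K),\qquad\text{and}\qquad Z([s,\one])\leq Z(K)\ \text{ for atoms }s\leq Z(K).
\end{equation}

\begin{lemma}\label{lem:dich}
Either $Z(L_N)=\zero$ for all $N\geq1$, or there are integers $N_0>r\geq1$ such that $Z(L_N)$ has rank $N-r$ for all $N\geq N_0$. In the second case $L_2$ has at least three atoms.
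\end{lemma}

\begin{proof}
By the first inequality in~\eqref{eq:Z}, $Z(L_N)=\zero$ implies $Z(L_{N-1})=\zero$. So if the first alternative fails, then $Z(L_N)\neq\zero$ for all large $N$. For these $N$, the second inequality shows that the corank of $Z(L_N)$ is at most that of $Z(L_{N-1})$. The coranks are positive integers, so they are eventually constant.

If $L_N$ is not Boolean, then it has a circuit, and contracting all but two elements of a suitable basis yields an upper interval of rank two with at least three atoms. So if $L_2$ has only two atoms, then every $L_N$ is Boolean and we are in the first case.
\end{proof}

\subsection{The canonical chain}

Assume the second alternative, and put $j_0=N_0-r$. For $K\cong L_N$ with $N\geq N_0$, we recursively define elements $z_j(K)$ of rank $j$, for $j_0\leq j\leq N-r$:
\[ z_{N-r}(K)=Z(K),\qquad z_j(K)=z_j([\zero,H])\quad\text{for }j<N-r.\]
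Here $H$ is any modular coatom of $K$. By~\eqref{eq:Z}, these elements form a chain.

\begin{lemma}\label{lem:canon}
The chain does not depend on the choice of $H$, and so it is preserved by isomorphisms. Moreover, if $N>N_0$, $s$ is an atom of $K$, and $j_0\leq j<N-r$, then
\[ z_j([s,\one])=\begin{cases}s\vee z_j(K)&\text{if }s\not\leq z_j(K),\\ z_{j+1}(K)&\text{if }s\leq z_{j+1}(K).\end{cases}\]
\end{lemma}

When both cases apply, they give the same element.

\begin{proof}
We use induction on $N$. Let $H\neq H'$ be modular coatoms. The interval $[H\wedge H',\one]\cong L_2$ has a third atom, so some atom $t$ of $K$ lies below neither $H$ nor $H'$. By Lemma~\ref{lem:proj}, the map $z\mapsto(z\vee t)\wedge H'$ is an isomorphism $[\zero,H]\to[\zero,H']$ that fixes everything below $H\wedge H'$. It sends $z_j([\zero,H])$ to $z_j([\zero,H'])$. By~\eqref{eq:Z} we have $z_j([\zero,H])\leq Z(K)\leq H\wedge H'$, so these two elements are equal.

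For the formula, suppose first that $s\not\leq Z(K)$. Choose a modular coatom $H$ with $s\not\leq H$. The isomorphism $z\mapsto z\vee s$ from $[\zero,H]$ to $[s,\one]$ gives $z_j([s,\one])=s\vee z_j(K)$, as required.

Now suppose that $s\leq Z(K)$. The elements $Z([s,\one])\leq Z(K)$ both have corank $r$, so they are equal. This is the case $j=N-r-1$. For smaller $j$, take a modular coatom $H$ of $K$. It is also a modular coatom of $[s,\one]$, so $z_j([s,\one])=z_j([s,H])$. Now apply the induction hypothesis to $[\zero,H]$.
\end{proof}

\begin{proof}[Proof of the ``if'' half of Theorem~\ref{thm:A}]
In the first case of Lemma~\ref{lem:dich}, apply Corollary~\ref{cor:modcomp}.

In the second case, choose lattices $K_0\subset K_1\subset\cdots$ with $K_N\cong L_N$, such that $K_{N-1}$ is the interval below a modular coatom of $K_N$. For $j\geq j_0$, the element $z_j=z_j(K_N)$ is the same for all $N\geq j+r$. By (M2) it is modular in each of these $K_N$. We reach $z_j=Z(K_{j+r})$ from the top of $K_{j+r}$ by passing to a modular coatom $r$ times, by Lemma~\ref{lem:coatom}(b). Hence $[\zero,z_j]\cong L_j$, and so $[z_{j_0},z_j]\cong L_{j-j_0}$.

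We apply Theorem~\ref{thm:hop} to $\mathcal{K}=\bigcup_j[z_{j_0},z_j]$, with $x_n=z_{j_0+n}$. It remains to construct the isomorphisms $\theta_a$. An atom $a$ of $\mathcal{K}$ has the form $s\vee z_{j_0}$, where $s$ is an atom of some $K_N$. Fix $j$ with $a\leq z_j$. For large $N$, choose any isomorphism from the interval above $s$ in $K_N$ onto $K_{N-1}$. By Lemma~\ref{lem:canon}, it sends $a$ to $z_{j_0}$, and it sends $z_i$ to $z_{i-1}$ for all $i\leq j$ with $a\leq z_i$.

So for each such $j$, the finite set of isomorphisms $[a,z_j]\to[z_{j_0},z_{j-1}]$ with this last property is nonempty. Restriction maps each of these sets to the previous one. By K\"onig's lemma there is a compatible choice, and its union is the required $\theta_a$.
\end{proof}

\section{Obstructions for geometric cores}\label{sec:obs}

\subsection{Supersolvability}

In a spanned semimodular lattice $L$, the joins of sets of atoms form a geometric lattice $K$, with the same joins and ranks as in $L$. If $L$ is geometric, then $K=L$.

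\begin{thm}\label{thm:ss}
If a semimodular lattice $L$ is a core, then $K$ is supersolvable.
\end{thm}

\begin{proof}
Let $L$ be the core of $\cL$, and let $n$ be its rank. For $X\in K$, choose an isomorphism $f_X$ from the filter above $X$ onto $\cL$. Each element of $K$ above $X$ is a join of covers $X\vee s$ of $X$, so $f_X$ sends it to a join of atoms. Thus $f_X$ embeds the interval $[X,\one]$ of $K$ into $K$. It preserves joins and lowers ranks by $\rho(X)$.

From now on we work in $K$. Let $|y|$ be the number of atoms below $y$. Choose a maximal chain $x_0\lessdot\cdots\lessdot x_n$ for which $(|x_1|,|x_2|,\ldots,|x_n|)$ is lexicographically largest. We claim that every complement of $x_k$ has rank $n-k$. By (M1), this implies that $x_k$ is modular.

By semimodularity, a complement $Y$ of $x_k$ has rank at least $n-k$. Suppose its rank is larger. Extend a basis of $x_k$ to a basis of $K$ using atoms below $Y$, and let $X$ be the join of the added atoms. Then $\rho(X)=n-k$, so there is an element $Y'$ with $X\lessdot Y'\leq Y$.

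On $[\zero,x_k]$, the map $\psi(z)=f_X(z\vee X)$ preserves joins and ranks. It therefore sends distinct atoms to distinct atoms, and $|\psi(x_i)|\geq|x_i|$ for all $i\leq k$. The atom $f_X(Y')$ lies below $\psi(x_k)=f_X(\one)$. It is not of the form $\psi(s)$, since $Y'=s\vee X$ would give $s\leq x_k\wedge Y=\zero$. Hence $|\psi(x_k)|>|x_k|$. Any maximal chain through $\psi(x_0),\ldots,\psi(x_k)$ now contradicts our choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion is the case $K=L$ of Theorem~\ref{thm:ss}. For the second, the crosscut theorem~\cite[Corollary~3.9.4]{EC1} gives $\mu_L(\zero,p)=\sum_S(-1)^{\#S}$, summed over the sets $S$ of atoms with join $p$. Hence $\chi^*(L;x)=\chi^*(K;x)$. By (M3) and~\eqref{eq:rgf}, the rank generating function has the stated form. Example~\ref{ex:bouquet} realizes every such series.
\end{proof}

This also completes the proof of Theorem~\ref{thm:A}.

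\subsection{Bond lattices}

A bond lattice is supersolvable exactly when the graph is chordal~\cite{Sta72}. So only chordal graphs can give cores. Not all of them do.

\begin{prop}\label{prop:sun}
Start with a triangle, and for each of its edges add a new vertex adjacent to both ends of that edge. This graph is chordal, but its bond lattice is not a core.
\end{prop}

\begin{proof}
The graph has nine edges and all degrees are even, so every cut has even size. Coatoms are complements of minimal cuts, so every coatom lies above an odd number of atoms. An edge $s$ of the original triangle lies in two triangles, so $[s,\one]$ has $9-1-2=6$ atoms. Thus $[s,\one]$ is not isomorphic to a lower interval, and Corollary~\ref{cor:lower} applies.
\end{proof}

\section{A core that does not come from a monoid}\label{sec:noncol}

We prove Theorem~\ref{thm:D} by building a lattice in which parity rules out a coherent system, while an involution supplies a germ with two units.

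\subsection{The lattice}

The construction inflates part of a projective plane by transversal designs, in the manner of Wilson~\cite{Wil74}. In the projective plane over $\mathbb{F}_{16}$, fix a hyperoval $\Omega$, that is, a set of $18$ points meeting every line in $0$ or $2$ points. Fix $o\in\Omega$. Call the $17$ lines through $o$ \emph{columns}, and choose four of them, $A,A',B,C$.

Let $\sigma$ be a nontrivial elation with center $o$ and axis $C$. It is an involution, its fixed points are the points of $C$, and its fixed lines are the columns. Choose $b\in B$ outside $\Omega\cup\sigma\Omega$, and put
\[ X=(A\cup A'\cup\Omega\cup\sigma\Omega)\setminus\{o\},\qquad E=\{o\}\cup(X\times\mathbb{F}_7)\cup\{(b,0),(\sigma b,0)\}.\]

A line $\lambda$ that misses $o$ meets $X\cup\{b,\sigma b\}$ in a set $X_\lambda$ of at most $2+2+2+1=7$ points. Since $\sigma\lambda\neq\lambda$, we can choose injections $t_\lambda\colon X_\lambda\to\mathbb{F}_7$ with $t_{\sigma\lambda}\circ\sigma=t_\lambda$. We give $E$ two kinds of lines:
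\begin{itemize}
\item for each column, a \dfn{vertical} line, consisting of $o$ and all points of $E$ whose first coordinate lies on that column;
\item for each $\lambda$ missing $o$ and all $\alpha,\beta\in\mathbb{F}_7$, a \dfn{transversal} line
\[ m(\lambda,\alpha,\beta)=E\cap\{(p,\alpha+\beta t_\lambda(p)):p\in X_\lambda\}.\]
\end{itemize}
From now on $A,A',B,C$ denote the corresponding vertical lines. Any two points of $E$ lie on exactly one line, and every line has at least two points. So we obtain a geometric lattice $L$ of rank three. The involution $\sigma$ acts on $L$ through the first coordinate.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item[(a)] The point $o$ lies on $17$ lines, and $B$ is the only line with $17$ points. Every other point lies on $113$ lines, and $A,A'$ are the only lines with $113$ points.
\item[(b)] The set $E\setminus\{o\}$ cannot be partitioned into lines.
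\item[(c)] There is a $\sigma$-invariant partition $\mathcal{S}$ of $E$ into lines, with $C\in\mathcal{S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A point other than $o$ lies on one vertical line and $16\cdot7$ transversal lines. The lines $A,A',B,C$ have $113,113,17,8$ points respectively. The other vertical lines have $15$ points, and transversal lines have at most $7$.

(b) The set $(\Omega\setminus\{o\})\times\mathbb{F}_7$ has odd size $17\cdot7$, and each transversal line contains $0$ or $2$ of its points.

(c) Choose a point $p\notin\Omega$ on the axis of $\sigma$. Take $C$ together with all $m(\lambda,\alpha,0)$ for which $p\in\lambda$.
\end{proof}

\subsection{Coherent systems and germs}

Theorem~\ref{thm:D} follows from Theorem~\ref{thm:C} and the next two propositions.

\begin{prop}
The lattice $L$ has no coherent system.
\end{prop}

\begin{proof}
Suppose it has one. By Lemma~\ref{lem:E}(a), we have $h_o=B$, and $h_s\in\{A,A'\}$ for every point $s\neq o$. For a line $m$, the element $h_m$ is a point, and~\eqref{eq:coh} says that
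\begin{equation}\label{eq:color}
h_m=\phi_t(h_s)\qquad\text{for every point $s$ on $m$, where }t=\phi_s(m).
\end{equation}
Call $m$ \emph{special} if $h_m\in B\setminus\{o\}$. If $t\neq o$ in~\eqref{eq:color}, then $h_m$ lies on $A$ or $A'$, so $m$ is not special. Hence the only line through $s$ that can be special is $\phi_s^{-1}(o)$.

Let $m_0=\phi_o^{-1}(o)$, so that $h_{m_0}=\phi_o(B)$. Take a point $s\neq o$ on $m_0$. If $\phi_s(m_0)=o$, then~\eqref{eq:color} gives $\phi_o(h_s)=\phi_o(B)$, contradicting the injectivity of $\phi_o$. So $m_0$ is not special. Therefore no line through $o$ is special, and $\phi_o(B)=o$.

For $s\neq o$, the line $m=\phi_s^{-1}(o)$ has $h_m=\phi_o(h_s)\neq\phi_o(B)=o$, so it is special. The special lines thus partition $E\setminus\{o\}$, contrary to Lemma~\ref{lem:E}(b).
\end{proof}

\begin{prop}
There is a germ over $L$.
\end{prop}

\begin{proof}
Fix points $v\in A\setminus\{o\}$ and $w\in B\setminus\{o\}$. Call the points of $C\setminus\{o\}$ \emph{axial}. Let $\phi_{\zero}$ be the identity and $h_{\one}=\zero$, and choose the remaining isomorphisms $\phi_x\colon[x,\one]\to[\zero,h_x]$ as follows.
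\begin{itemize}
\item For a line $m$, put $h_m=w$ if $m\in\mathcal{S}$, and $h_m=v$ otherwise.
\item Put $h_o=B$, with $\phi_o(C)=o$, $\phi_o(A)=w$ and $\phi_o(B)=\sigma w$.
\item For axial $s$, put $h_s=A$, with $\phi_s(C)=o$ and $\phi_s\sigma=\sigma\phi_s$. This is possible because $\sigma$ acts freely on the transversal lines through $s$ and on $A\setminus\{o\}$.
\item For a point $s\notin C$, put $h_s=A$. Let $\phi_s$ send the member of $\mathcal{S}$ through $s$ to $o$, and the vertical line through $s$ to $v$. Since $\sigma s\neq s$, we can arrange that $\phi_{\sigma s}\sigma=\phi_s$.
\end{itemize}
Then $\phi_{\sigma x}\sigma=\phi_x$ for every $x\neq\zero$ that is not an axial point. Write $x\cdot z=\phi_x^{-1}(z)$.

Let $\Gamma=\{1,\sigma\}$ and $\cG=L\times\Gamma$, mapped to $L$ by projection. For $g\in\Gamma$, put $g|_z=g$ if $z$ is $\zero$ or an axial point, and $g|_z=1$ otherwise. Put $\gamma(x,z)=\sigma$ if $x=z=o$, and $\gamma(x,z)=1$ otherwise. Define maps on $\cG$ by
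\[ S_g(z,k)=(gz,\,g|_z\,k),\qquad T_x(z,k)=(x\cdot z,\,\gamma(x,z)\,k),\]
where $T_x$ is defined only for $z\leq h_x$. The product is $(x,g)(z,k)=T_xS_g(z,k)$.

Its identity is $(\zero,1)$. The map $T_xS_g$ is injective, and its image is the set of elements lying over $[x,\one]$. This gives (G2) and (G3). For (G1) it suffices to verify the following identities of partial maps:
\begin{enumerate}
\item[(1)] $S_\sigma^2=\mathrm{id}$;
\item[(2)] $S_\sigma T_x=T_{\sigma x}S_{\sigma|_x}$;
\item[(3)] $T_xT_y=T_{x\cdot y}S_{\gamma(x,y)}$ if $y\leq h_x$, and otherwise $T_xT_y$ is nowhere defined.
\end{enumerate}
Indeed, they show that left multiplication by $c$ followed by left multiplication by $a$ equals left multiplication by $ac$ when $ac$ is defined, and is nowhere defined otherwise.

Identity (1) is clear. We evaluate (2) and (3) at $(z,k)$. Both are immediate if $x=\zero$ or $z=\zero$, so assume $x,z\neq\zero$.

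In (2), the element $x\cdot z$ has rank at least two, so the left side is $(\sigma(x\cdot z),\gamma(x,z)k)$. If $x$ is not axial, this equals the right side, because $\phi_{\sigma x}\sigma=\phi_x$ and $\gamma(\sigma x,z)=\gamma(x,z)$. If $x$ is axial, then either side is defined only for $z\leq A$. In that case $\sigma|_z=1$, and the identity follows from $\phi_x\sigma=\sigma\phi_x$.

In (3), the cases $y=\zero$ and $y\not\leq h_x$ are immediate. Otherwise, counting ranks shows that both sides are undefined unless $x,y,z$ are all points. Assume they are, and let $m=x\cdot y$. The left side is defined exactly when $y\cdot z=h_x$, that is, when $z=\phi_y(h_x)$. Its value is then $(\one,k)$, since $h_x\neq C=o\cdot o$. The right side is defined exactly when $z=\gamma(x,y)h_m$. Its value is then $(\one,k)$ as well, since this $z$ is not axial. It remains to check that $\phi_y(h_x)=\gamma(x,y)h_m$. Note that $m\in\mathcal{S}$ if and only if $y=o$.
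\begin{itemize}
\item If $y\neq o$, then $h_x$ is the vertical line through $y\notin C$, and both sides are $v$.
\item If $y=o$ and $x\neq o$, then both sides are $\phi_o(A)=w$.
\item If $y=x=o$, then both sides are $\phi_o(B)=\sigma w$.\qedhere
\end{itemize}
\end{proof}

\end{document}
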